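\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Lie}{{\mathcal L}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ric}{{\rm Ric}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\rmax}{\widetilde{\max}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title{On Expanding K\"ahler-Ricci Solitons on Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study complete expanding gradient K\"ahler-Ricci solitons on holomorphic
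vector bundles whose soliton field dilates the fibres. Nothing is assumed about
curvature or asymptotics, and the soliton potential need not be proper. When the
canonical bundle is ample along the zero section and the dual bundle is nef, these
solitons correspond bijectively to the homogeneous plurisubharmonic functions
$\rho$ for which $\{\rho<1\}$ has finite volume. We also show that an arbitrary
sum of line bundles over a Fano manifold carries a complete expanding
K\"ahler-Ricci soliton if and only if its canonical bundle is ample along the
zero section.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{\bf Introduction}

An {\em expanding gradient K\"ahler-Ricci soliton} on a complex manifold $M$
consists of a K\"ahler form $\omega$ and a function $\mu$, the {\em potential},
such that $X=\frac12\nabla\mu$ is real holomorphic and
\begin{equation}\label{soliton}
\ric(\omega)+\omega=\ddb\mu=\Lie_X\omega .
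\end{equation}
If $\gamma_\tau$ denotes the flow of $X$, then $\omega_t=t\gamma_{-\log t}^*\omega$
solves the K\"ahler-Ricci flow $\partial_t\omega_t=-\ric(\omega_t)$ for $t>0$.
Below, ``soliton'' always means a solution of (\ref{soliton}). Completeness will
be stated whenever it is assumed.

Early complete examples were found by solving ordinary differential equations,
on $\C^n$ in \cite{Ca} and on line bundles over projective space in \cite{FIK}.
Dancer and Wang \cite[Theorem 4.20(ii)]{DW} unified and extended these. They
obtained a one-parameter family of complete solitons on bundles $E=L^{\oplus r}$
over a product $B$ of Fano K\"ahler-Einstein manifolds, under inequalities which
say that $K_B\otimes\det E^*$ is ample. Further explicit constructions appear in
\cite{FW}, \cite{Li} and \cite{Ci}. Conlon and Deruelle \cite{CD}, extending
\cite{Si}, dispensed with the symmetry and with the Einstein condition on the
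base, and with Sun \cite{CDS} they classified the complete solitons whose
curvature decays quadratically with derivatives. Such solitons are asymptotic to
smooth K\"ahler cones and have proper potential. A vector bundle $E$ can carry
one only if $E^*$ is ample. Without conditions at infinity, there is a
classification in complex dimension one \cite{PT}, and Ganguly \cite{Ga} has
constructed expanders from homogeneous currents on relatively compact Stein
domains.

In this paper we consider a holomorphic vector bundle $E$ over an arbitrary
compact base $B$, and we impose no condition at infinity other than
completeness. In particular $\mu$ need not be proper. We take $X$ to be a
{\em dilation field}, meaning that it acts on the summands of some splitting of
$E$ by positive multiples of their Euler fields. Ampleness of
$K_B\otimes\det E^*$ is necessary for a soliton to exist, and we assume it in
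the following description.

Every complete soliton has a {\em cone potential} $\rho$. This is a
plurisubharmonic function, homogeneous under $X$, with
$\omega_t\to\ddb\rho$ as $t\to0$. Our first main result (Theorem \ref{nefthm})
is that {\em if $E^*$ is nef, then the complete solitons with field $X$
correspond bijectively to those $\rho$ for which $\{\rho<1\}$ has finite
volume}, measured by Lebesgue measure on the fibres. This determines all such
solitons on the bundles of \cite{DW}. On $\C^n$, with $X$ a given positive
multiple of the Euler field, they are parametrised by the balanced pseudoconvex
domains of finite volume. The domain may be unbounded, the form $\ddb\rho$ may
be degenerate everywhere, and the potential often fails to be proper.

Allowing such potentials also produces solitons on new manifolds. Our second
main result (Theorem \ref{splitthm}) is that {\em a sum of line bundles $E$ with
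$\det E^*$ ample always carries complete solitons}, even if some summands are
positive. Hence for split bundles over a base with $-K_B$ nef, the ampleness of
$K_B\otimes\det E^*$ is both necessary and sufficient.

Two natural strengthenings are false. Nefness of $E^*$ does not by itself give
a soliton (Example \ref{atiyah}), and without nefness not every $\rho$ of finite
volume occurs (Example \ref{flip}). We do not determine which $\rho$ occur for a
general bundle, and we do not treat steady or shrinking solitons.

The paper is arranged as follows. In \S1 we define the cone potential and show
that it determines the soliton. In \S2 we prove, for every bundle, that finite
volume is necessary. In \S3 we construct solitons as limits of solutions of
twisted equations on a compactification, and prove the estimate which leads to
completeness. This is applied to bundles with nef dual in \S4 and to sums of
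line bundles in \S5.

\section{\bf The Cone Potential}

Let $M$ be connected of complex dimension $n$. We write $\Delta=\tr_\omega\ddb$
and $|\partial f|^2=\frac12|\nabla f|^2$, and we put $L=\Delta+X$. A
{\em weight} on $tK_M$ is an expression $t\log\Omega+f$, where $\Omega$ is a
volume form and $f$ a function. We set $\ddb\log\Omega=-\ric(\Omega)$ and
$X\log\Omega=\Lie_X\Omega/\Omega$. We abbreviate plurisubharmonic to psh.

For a soliton, the weight $\varphi=\log\omega^n+\mu$ is $JX$-invariant and
satisfies $\ddb\varphi=\omega$. The functions $X\varphi=L\mu$ and $\mu$ are
Hamiltonians for the same Killing field, so we can fix the additive constant in
$\mu$ by requiring them to agree. Then
\begin{equation}\label{MA}
(\ddb\varphi)^n=e^{\varphi-X\varphi},\qquad \mu=X\varphi,\qquad L\mu=\mu .
\end{equation}
Conversely, a $JX$-invariant solution of the first equation with $\ddb\varphi>0$
defines a soliton. When $X$ is complete, the weights
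$\varphi_t=t\gamma_{-\log t}^*\varphi$ satisfy
\begin{equation}\label{flow}
\ddb\varphi_t=\omega_t,\qquad \dot\varphi_t=\log(\omega_t^n/t^n),\qquad
\varphi_t-t\dot\varphi_t=t\gamma_{-\log t}^*\mu .
\end{equation}
If $\omega$ is complete, then $X$ is complete \cite{Zha} and the Riemannian
scalar curvature is at least $-2n$ \cite{PRS}. The latter says that
$\Delta\mu\ge0$. As $X\mu=|\partial\mu|^2$, we get
\begin{equation}\label{grad}
0\le X\mu\le\mu .
\end{equation}

\begin{lemma}\label{cone}
Suppose that $X$ is complete and $(\ref{grad})$ holds. As $t\downarrow0$, the
functions $t\gamma_{-\log t}^*\mu$ decrease to a $JX$-invariant psh function
$\rho\ge0$ with $\rho\circ\gamma_\tau=e^\tau\rho$. Moreover $\varphi_t$ is
concave in $t$ and tends to $\rho$.
\end{lemma}

\noindent{\bf Proof.} Monotonicity follows from (\ref{grad}), and by
(\ref{flow}) it is equivalent to concavity. Invariance and homogeneity of the
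limit are clear. Integrating the last equation in (\ref{flow}) gives
$$\varphi_t=t\varphi+t\int_t^1(s\gamma_{-\log s}^*\mu)\,s^{-2}ds\longrightarrow\rho.$$
By concavity the functions $(\varphi_t-t\varphi)/(1-t)$ decrease to $\rho$.
Their complex Hessians are at least $-t\omega/(1-t)$, so $\rho$ is psh. \qed

\medskip
We call $\rho$ the {\em cone potential}.

\begin{prop}\label{compare}
Let $\varphi$ be the weight of a complete soliton on $M$. Let $\varphi'$ be the
weight of a soliton on $M$ which satisfies the hypotheses of Lemma \ref{cone}.
If $\rho'\le\rho$, then $\varphi'\le\varphi$. In particular a complete soliton
is determined by its cone potential.
\end{prop}

\noindent{\bf Proof.} It suffices to treat the pull-back of $\varphi'$ by
$\gamma'_{-c}$ for each $c>0$. So we may assume that
$\rho'\le(1-\varepsilon)\rho$ for all small $\varepsilon>0$. Concavity then gives
\begin{equation}\label{start}
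\rho'+\varepsilon\varphi\le\varphi_\varepsilon .
\end{equation}
Put $\Phi_t=\varphi_t+n(t\log t-t)$, so that $\dot\Phi_t=\log\omega_t^n$, and
define $\Phi'_t$ likewise. In the rest of the proof $0\le t\le1$, and
Laplacians, traces and norms at time $t$ refer to $\omega_{\varepsilon+t}$.

We first construct a cut-off. Let $\ell=1+{\rm dist}_\omega(x_0,\cdot)^2$. By
(\ref{grad}) we have $|X\ell|\le C\ell$. The weighted Laplacian comparison
theorem \cite[Theorem 3.1]{WW} gives $L\ell\le C\ell$ for $\omega$, in the
barrier sense. So for large $K$ the functions
$\ell_t=(\varepsilon+t)^K\gamma^*_{-\log(\varepsilon+t)}\ell$ satisfy
$$\partial_t\ell_t\ge0,\qquad(\partial_t-\Delta)\ell_t\ge0,\qquad
|\partial\ell_t|^2\le C\ell_t .$$
By completeness ${\mathcal D}=\{\ell_t<R\}$ is relatively compact in
$M\times[0,1]$. By Calabi's trick we may treat $\ell_t$ as smooth.

Next we average $\Phi'$ in time. For $p\ge1$ let $\theta=1/(2p)$ and
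$\Lambda=1+2\theta$. The probability measure $d\nu=p\Lambda^{-p}z^{p-1}dz$ on
$[0,\Lambda]$ has mean $1$, and $\tilde\nu=\frac12(\nu+\delta_\Lambda)$ has mean
$1+\theta$. For $0<\alpha<\varepsilon$ set
$$U=(\varepsilon-\alpha)\varphi+\int\Phi'_{\alpha+zt}\,d\nu,\qquad
V=(\varepsilon-\alpha)\varphi+\int\Phi'_{\alpha+zt}\,d\tilde\nu .$$
Integration by parts shows that $V=U+\theta t\dot U$. Concavity of $\log\det$
gives
$$\dot U\le\log(4\,\ddb V)^n,\qquad \dot V\le(1+\theta)\log(\Lambda\,\ddb V)^n.$$
Let $w=U-\Phi_{\varepsilon+t}$, $Q=w+\theta t\dot w$ and
${\mathcal T}=\frac1n\tr\,\ddb V$. Since
$Q=V-\Phi_{\varepsilon+t}-\theta t\dot\Phi_{\varepsilon+t}$, we obtain
\begin{equation}\label{Qeq}
\begin{gathered}
\dot w\le n\log(4{\mathcal T}),\\
(\partial_t-\Delta)Q\le n(1+\theta)\log(\Lambda{\mathcal T})+n-n{\mathcal T}
\le7n\theta-n\theta{\mathcal T}.
\end{gathered}
\end{equation}
For the last inequality, note that
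$(1+\theta)\log(\Lambda{\mathcal T})-(1-\theta){\mathcal T}$ is greatest at
${\mathcal T}=(1+\theta)/(1-\theta)$.

Let $\delta=\varepsilon+n(\varepsilon-\varepsilon\log\varepsilon)$. For $b>0$,
concavity gives
$\varphi'_\alpha\le b(\gamma'_{-\log b})^*\mu'+\alpha\dot\varphi'_b$. By
(\ref{start}) and Dini's argument, $Q(\cdot,0)<\delta$ on $\{\ell_0\le R\}$
once $\alpha$ is small. Define
$$k=7n\theta-4n\log(1-\ell_t/R).$$
Then $k$ is nondecreasing in $t$, and $(\partial_t-\Delta)k\ge-Ce^{k/2n}/R$.
We claim that $Q<\delta+tk$ on $\mathcal D$ if $R$ is large in terms of
$\varepsilon$ and $\theta$.

Otherwise there is a first time $t>0$ at which equality holds at some point.
Integrating $w+\theta t\dot w=Q$ up to that time gives
$w\le\delta+tk/(1+\theta)$ at this point. Hence $\dot w\ge k/(1+\theta)\ge k/2$,
and so ${\mathcal T}\ge\frac14e^{k/2n}$ by (\ref{Qeq}). Therefore
$$0\le(\partial_t-\Delta)(Q-tk)\le\Big(\frac CR-\frac{n\theta}4\Big)e^{k/2n},$$
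which is false for large $R$. This proves the claim, and integrating once more
gives $w\le\delta+tk$ on $\mathcal D$. Put $t=1$ and let, in turn,
$\alpha\to0$, $R\to\infty$, $p\to\infty$ and $\varepsilon\to0$. We obtain
$\Phi_1'\le\Phi_1$. \qed

\begin{rmk}
We claim no novelty for uniqueness. Uniqueness of instantaneously complete
K\"ahler-Ricci flows with a given initial current is proved in \cite{TY} for
$n=1$ and in the recent preprint \cite{KRF} in higher dimensions. The argument
above is included to keep the classification self-contained, and because
Example \ref{flip} uses the comparison with an incomplete soliton.
\end{rmk}

\section{\bf Some Consequences of Completeness}

From now on $\pi:M\to B$ is the total space of a holomorphic vector bundle $E$
of rank $r\ge1$ over a compact connected complex manifold, possibly a point. We
identify $B$ with the zero section. A {\em dilation field} $X$ is given by a
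holomorphic splitting $E=E_1\oplus\cdots\oplus E_l$, where $l=1$ is allowed, and
numbers $a_k>0$. Its complexified flow $\gamma_\zeta$ multiplies $E_k$ by
$e^{a_k\zeta/2}$. Let $a_-$ and $a_+$ be the least and greatest of the $a_k$, and
let $m=\sum a_k\,{\rm rk}\,E_k$.

Choose a Hermitian metric for which the splitting is orthogonal, with unit
sphere bundle $\Sigma$, and put $\lambda=\log(1+|x|^2)$. Then
\begin{equation}\label{polar}
a_-\tau\le\lambda(\gamma_\tau\xi)\le a_+\tau+\log2\qquad(\xi\in\Sigma,\ \tau\ge0).
\end{equation}
Projective bundles are bundles of lines. Let $\overline M=\PP(E\oplus\OO)$, and
let $D=\PP(E)$ be its divisor at infinity.

For any expanding K\"ahler-Ricci soliton on $M$, whatever its vector field, the
K\"ahler class is $2\pi c_1(K_M)$. So $K_M|_B=K_B\otimes\det E^*$ must be ample,
and {\em we assume this from now on}. We can then choose a volume form $dV$ on
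$M$, translation invariant along the fibres, such that $\omega_B=\ddb\log dV$ is
the pull-back of a K\"ahler form on $B$. The form $e^{-(r+1)\lambda}dV$ extends
to a volume form on $\overline M$. For small $\kappa>0$,
$$\eta_\kappa=\omega_B+\kappa\,\ddb\lambda$$
extends to a K\"ahler form on $\overline M$. Writing $\varphi=\log dV+h$ turns
(\ref{MA}) into
\begin{equation}\label{MAh}
(\omega_B+\ddb h)^n=e^{h-m-Xh}\,dV,\qquad\mu=m+Xh .
\end{equation}
A smooth $JX$-invariant function $q$ which is psh on the fibres is convex along
the orbits of $X$, and bounded as $\tau\to-\infty$. Hence $Xq\ge0$. In
particular $h$ is bounded below and $\mu\ge m$.

By a {\em gauge} we mean a psh function $\rho:M\to[0,\infty)$ with
$\rho\circ\gamma_\zeta=e^{{\rm Re}\,\zeta}\rho$. For such a function
$e^{{\rm Re}\,f}\rho$ is psh for every local holomorphic $f$, so $\log\rho$ is
psh or identically $-\infty$. In polar coordinates $dV=e^{m\tau}d\tau\,d\xi$, so
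\begin{equation}\label{volume}
\int_Me^{-\rho}dV=\Gamma(m)\int_\Sigma\rho^{-m}d\xi=\Gamma(m+1)\int_{\{\rho<1\}}dV .
\end{equation}
We say that $\rho$ has {\em finite volume} if these quantities are finite.

\begin{prop}\label{necessary}
The cone potential of a complete soliton with dilation field $X$ is a gauge of
finite volume. If $\mu$ is proper, then moreover $\rho^{-s}\in L^1(\Sigma)$ for
every $s>0$.
\end{prop}

\noindent{\bf Proof.} We first show that
\begin{equation}\label{DH}
\int_{\{\mu<s\}}\omega^n\le Cs^n\qquad(s\ge m).
\end{equation}
Kiselman's minimum principle \cite{Ki} says that the infimum over
${\rm Re}\,\zeta$ of a psh function of $(x,\zeta)$ which is independent of
${\rm Im}\,\zeta$ is psh in $x$. Hence
$$h^s=\inf_{\tau>0}\big(h\circ\gamma_{-\tau}+(s-m)\tau\big)$$
is $\omega_B$-psh. (Truncations of this kind are used for shrinking solitons in
\cite{Es}.) It is bounded below, it equals $h$ on $\{\mu\le s\}$, and
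$h^s\le s\lambda/a_-+C$ by (\ref{polar}). So $u=h^s-s\lambda/a_-$ extends to a
$Cs\,\eta_\kappa$-psh function on $\overline M$. On the open set $\{\mu<s\}$ it
is smooth and $\omega\le Cs\,\eta_\kappa+\ddb u$. The Monge-Amp\`ere mass of
the right side on this set is at most $(Cs)^n\int\eta_\kappa^n$, which proves
(\ref{DH}).

It follows that $\int_Me^{-t\mu/2}\omega^n\le Ct^{-n}$ for $0<t\le1$. Now
$\varphi-\rho=\int_0^1\dot\varphi_t\,dt$ and $t\gamma_{-\log t}^*\mu\le\mu$. So
(\ref{flow}) gives
$$\varphi-\rho-\frac\mu2-n\le\int_0^1\log\Big(t^n\gamma_{-\log t}^*
\big(e^{-t\mu/2}\omega^n\big)\Big)dt .$$
Exponentiate, apply Jensen's inequality in $t$, and integrate over $M$. The
result is $\int e^{h-\mu/2-\rho}dV<\infty$. By (\ref{grad}),
$$h-h\circ\gamma_{-1}=\int_{-1}^0(\mu\circ\gamma_\tau-m)\,d\tau
\ge(1-e^{-1})\mu-m\ge\frac\mu2-m.$$
Thus $\int e^{h\circ\gamma_{-1}-\rho}dV<\infty$. As $h$ is bounded below, $\rho$
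has finite volume.

If $\mu$ is proper, then $h/\lambda\to\infty$ at infinity. So
$\int e^{N\lambda-\rho}dV<\infty$ for every $N$, and polar coordinates give the
last assertion. \qed

\section{\bf A General Construction}

Let $\rho$ be a gauge of finite volume. Let $T$ be a compact torus of unitary
holomorphic automorphisms of $E$ which contains the flow of $JX$ and preserves
$\rho$. The constants $C,c>0$ are independent of the index $j$ below, whereas
$C_j$ may depend on it.

For $N\ge1$ and $s\ge0$ put
$$H_N(s)=N\log(1+s/N),\qquad P_N(s)=H_N(s)-sH_N'(s).$$
Then $sP_N'=Ns^2/(N+s)^2$, from which
\begin{equation}\label{P}
0\le(s\partial_s)^2P_N\le2sP_N',\qquad sP_N'\le\min(N,2P_N),\qquad
P_N\le\frac{s^2}{2N},\qquad P_N'\le1 .
\end{equation}
Fix a smooth convex function $\vartheta$ with $\vartheta(s)=0$ for $s\le\frac12$
and $\vartheta(s)=s-1$ for $s\ge\frac32$. Let $S=e^{\lambda/(2a_+)}$, so that
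$S\ge1$ and $XS\le S/2$.

An {\em approximating system} for $\rho$ consists of the following data. There is
a compact K\"ahler orbifold $(Y,\omega_Y)$ containing $M$ as the complement of a
divisor, to which $\pi$ and the action of $T$ extend. For all large integers $j$
there are $T$-invariant functions $\sigma_j$ and $q_j$ on $M$. Writing
$$F_j=\vartheta(P_j(\sigma_j)),$$
we require these conditions.
\begin{enumerate}
\item[(A1)] The function $\sigma_j\ge\rho$ is continuous. Where it is positive it
is smooth, with $1\le X\log\sigma_j\le C$, $XX\log\sigma_j\le C$ and
$\ddb\log\sigma_j\ge-j^{-2}\omega_B$.
\item[(A2)] There are $R_j\to\infty$ and functions $\rho_j\downarrow\rho$, smooth
off $B$ with $\rho_j\circ\gamma_\tau=e^\tau\rho_j$, such that
$\sigma_j\le\rho_j+1$ for $|x|\le R_j$ and $F_j\le S$ for $|x|\ge R_j$.
\item[(A3)] The function $q_j$ is smooth, $(1+\frac1j)\omega_B+\ddb q_j$ extends
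to a K\"ahler form on $Y$, and $e^{q_j-F_j}dV$ extends to a smooth positive
volume form on $Y$.
\item[(A4)] For some $A$ and some small $\kappa>0$, both independent of $j$,
$$2\kappa\lambda+(j-A)\log(1+\sigma_j)-C_j\le q_j\le C_j(1+\lambda),\qquad
\eta_\kappa\le Ce^{C\lambda}\omega_Y .$$
\end{enumerate}
We are free to increase $A$ and decrease $\kappa$.

By (\ref{P}), $F_j$ is smooth, and it vanishes on any given compact set when $j$
is large. Also $XP_j(\sigma_j)$ is uniformly bounded where $\vartheta''\ne0$.
From (A1), (A2) and (\ref{P}) we therefore get
\begin{equation}\label{F}
\begin{gathered}
\ddb F_j\ge-\tfrac1j\omega_B,\qquad XXF_j\le C(1+XF_j),\\
P_j(\sigma_j)-1\le F_j\le P_j(\rho_j)+S .
\end{gathered}
\end{equation}

We shall use two standard facts. First, let $\omega$ and $\eta$ be K\"ahler
forms such that $\eta$ has bounded curvature, $\Lie_X\eta\ge-C\eta$, and
$\ric(\omega)\ge\Lie_X\omega-\omega-C\eta$. The Chern-Lu inequality \cite{Lu} is
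$$\Delta\log\tr_\omega\eta\ge
\frac{\la\ric(\omega),\eta\ra_\omega}{\tr_\omega\eta}-C\,\tr_\omega\eta .$$
Since $X\tr_\omega\eta=\tr_\omega\Lie_X\eta-\la\Lie_X\omega,\eta\ra_\omega$, it
gives
\begin{equation}\label{CL}
L\log\tr_\omega\eta\ge-C(1+\tr_\omega\eta).
\end{equation}
Second, for equations of the form (\ref{MAh}), local bounds for $h$ and
two-sided bounds for the metric imply local bounds for all derivatives. Indeed
$h$ is then bounded in $C^{1,\alpha}$, so the right side is bounded in
$C^\alpha$. The $C^{2,\alpha'}$ estimate of \cite{Wa} and Schauder theory now
apply.

\medskip
\noindent{\bf\em The twisted equations}

\begin{lemma}\label{twisted}
There is an invariant function $h_j\in q_j+C^\infty(Y)$ such that
$\omega_j=(1+\frac1j)\omega_B+\ddb h_j$ is K\"ahler on $Y$ and
\begin{equation}\label{MAj}
\omega_j^n=e^{h_j-\mu_j-F_j}dV,\qquad\mu_j=m+Xh_j .
\end{equation}
The function $\mu_j\ge m$ is smooth on $Y$. With respect to $\omega_j$ we have
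$X=\frac12\nabla\mu_j$ and
\begin{equation}\label{BE}
\ric(\omega_j)\ge\Lie_X\omega_j-\omega_j,\qquad L\mu_j\le\mu_j,\qquad
|\partial\mu_j|^2=X\mu_j\le C\mu_j .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Let $\eta$ be the K\"ahler form in (A3). As $X$ is
vertical, $Xq_j$ is a Hamiltonian for $JX$ with respect to $\eta$, and so it
extends smoothly to $Y$. With $h_j=q_j+v$, our equation is therefore the case
$s=1$ of
$$(\eta+\ddb v)^n=e^{v-Xv+sg}\eta^n,\qquad0\le s\le1,$$
for some invariant $g\in C^\infty(Y)$. We use the continuity method among
invariant functions, starting from $v=0$. The linearisation $L-1$ is invertible,
and the maximum principle gives $|v|\le\sup|g|$. As in \cite{Zhu}, $Xv$ is
bounded, because the extrema of the Hamiltonian $Xq_j+Xv$ occur at zeros of $X$.
For $\omega=\eta+\ddb v$ the inequality (\ref{CL}) holds, and
$Lv=n-\tr_\omega\eta+Xv$. The maximum principle for $\log\tr_\omega\eta-C_jv$
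then bounds $\tr_\omega\eta$. Since $\omega^n/\eta^n$ is bounded, the metrics
are uniformly equivalent, and the higher estimates follow.

From (\ref{MAj}) we get
$$\ric(\omega_j)=\ddb\mu_j-\omega_j+\tfrac1j\omega_B+\ddb F_j,\qquad
L\mu_j=\mu_j-XF_j.$$
These give the first two inequalities in (\ref{BE}). Differentiating the second
identity along $X$ gives $L(X\mu_j)=|\ddb\mu_j|^2+X\mu_j-XXF_j$. By (\ref{F}),
$$L(X\mu_j-C\mu_j)\ge(X\mu_j-C\mu_j)-C .$$
The maximum principle on $Y$ and $\mu_j\ge m$ give the third. \qed

\medskip
The finite volume condition enters through the following lower bound. The use of
an auxiliary Monge-Amp\`ere equation to build a subsolution follows \cite{GZ}
and \cite{DL}.

\begin{lemma}\label{barriers}
If $\kappa$ is small and $A$ is large, then for all large $i$ and all $j\ge i$,
$$\kappa\lambda+H_j(\rho)-H_A(\rho)-C\le h_j\le\rho_i+4S+C_i .$$
\end{lemma}

\noindent{\bf Proof.} The openness theorem \cite{Be} states that if $u$ is psh
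and $e^{-u}$ is integrable near a point, then so is $e^{-pu}$ for some $p>1$.
By (\ref{volume}), therefore, $\rho^{-m'}\in L^1(\Sigma)$ for some $m'>m$. Take
$A>\max(1,m')$. Choose $\kappa$ small and $p>1$ so that
$\delta=p\kappa+(p-1)(r+1)$ is at most $(m'-m)/a_+$. The functions
$g_j=e^{(\kappa+r+1)\lambda}(1+\sigma_j)^{-A}$ are then bounded in
$L^p(\overline M)$, because
$$\int g_j^p\,e^{-(r+1)\lambda}dV\le\int e^{\delta\lambda}(1+\rho)^{-A}dV
\le C+C\int_\Sigma\rho^{-m'}d\xi .$$

Given a compact set $K\subset M$, choose an invariant
$g\in C^\infty(\overline M)$ with $1\le g\le g_j+2$ on $M$ and $g\ge g_j$ on $K$.
By Yau's theorem \cite{Ya} there is a smooth invariant solution of
$$(\eta_\kappa+\ddb v)^n=c_g\,g\,e^{-(r+1)\lambda}dV,\qquad\sup v=0,$$
and $c_g$ is bounded above and below. Ko\l odziej's theorem \cite{Ko} bounds
$\sup|v|$ in terms of the $L^p$ norm of the density. Thus $\chi=\kappa\lambda+v$
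satisfies, with $C$ independent of $j$ and $K$,
\begin{equation}\label{chi}
|\chi-\kappa\lambda|\le C\ \text{ on }M,\qquad
(\omega_B+\ddb\chi)^n\ge e^{\chi-P_A(\sigma_j)-C}dV\ \text{ on }K .
\end{equation}

Let $j>A$ and $G=H_j-H_A\ge0$. The function
$sG'(s)=(j-A)s^2/((j+s)(A+s))$ is increasing and at most $j$. So where
$\sigma_j>0$ we have
$$\ddb G(\sigma_j)\ge-\tfrac1j\omega_B,\qquad
XG(\sigma_j)\ge\sigma_jG'(\sigma_j)=(G-P_j+P_A)(\sigma_j).$$
By (A4), $h_j-\kappa\lambda-G(\sigma_j)$ tends to $+\infty$ at infinity. We can
therefore choose $K$ so large that $h_j-\chi-G(\sigma_j)$ attains its minimum on
$K$. If $\sigma_j>0$ at the minimum, then at that point
$\omega_j\ge\omega_B+\ddb\chi$ and $Xh_j\ge(G-P_j+P_A)(\sigma_j)$. If
$\sigma_j=0$ there, then $h_j-\chi$ also has a minimum at that point, and the
same two inequalities hold. By (\ref{MAj}), (\ref{F}) and (\ref{chi}),
$$h_j=\log\frac{\omega_j^n}{dV}+m+Xh_j+F_j\ge\chi+G(\sigma_j)-C$$
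at the minimum, and hence everywhere. As $\sigma_j\ge\rho$, the lower bound
follows.

For the upper bound let $\tilde\rho\ge0$ be smooth on $M$ and equal to $\rho_i$
for $|x|\ge1$. Put $\bar h=H_j(\tilde\rho)+4S$. Then
$$\bar h-X\bar h\ge P_j(\rho_i)+2S-C_i\ge F_j+S-C_i .$$
By homogeneity the derivatives of $\tilde\rho$ grow polynomially. Since
$0\le H_j'\le1$ and $H_j''\le0$, we get $\ddb\bar h\le C_ie^{C_i\lambda}\eta_\kappa$.
By (A4), $h_j-\bar h$ attains its maximum on $M$. At that point
$$h_j-\bar h=\log\frac{\omega_j^n}{dV}+m+F_j-(\bar h-X\bar h)
\le C_i(1+\lambda)-S,$$
which is bounded above in terms of $i$. Finally $H_j(\tilde\rho)\le\tilde\rho$. \qed

\begin{lemma}\label{limit}
A subsequence of $h_j$ converges in $C^\infty_{loc}(M)$ to an invariant solution
$h$ of $(\ref{MAh})$ with $\omega=\omega_B+\ddb h>0$. As $t\to0$ we have
$\varphi_t\to\rho$ pointwise, and $\limsup\varphi_t\le\rho_i$ locally uniformly
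for each $i$.
\end{lemma}

\noindent{\bf Proof.} We use Tsuji's trick \cite{Ts}. Let $\eta=\eta_{\kappa/2}$
and $W=h_j-\kappa\lambda/2+C$, where $C$ is chosen so that
$W\ge\kappa\lambda/2$. Then $LW\le n-\tr_{\omega_j}\eta+\mu_j$. By (\ref{BE}) we
have $h_j-h_j\circ\gamma_{-1}\ge c\mu_j-m$, whence $\mu_j\le C(1+W)$.

For large $C'$, independent of $j$, the function $\log\tr_{\omega_j}\eta-C'W$
tends to $-\infty$ at infinity, by the last condition in (A4). At its maximum,
(\ref{CL}) gives $\tr_{\omega_j}\eta\le C(1+\mu_j)\le C(1+W)$. Hence
$\tr_{\omega_j}\eta\le Ce^{C'W}$ on $M$. Also $\omega_j^n\le e^{h_j}dV$. By Lemma
\ref{barriers}, on each compact set the $h_j$ are bounded and the $\omega_j$ are
uniformly equivalent to $\eta$. Since $F_j$ eventually vanishes there, a
subsequence converges smoothly. The limit satisfies
$$\rho-H_A(\rho)-C\le h\le\rho_i+4S+C_i .$$
The assertions about $\varphi_t$ follow, because
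$tS\circ\gamma_{-\log t}\le t^{1/2}S$ for $t\le1$. \qed

\medskip
\noindent{\bf\em An estimate on metric balls}

\medskip
By (\ref{BE}), $\sqrt\mu$ is Lipschitz, so $\mu$ is bounded on balls. When $\mu$
is not proper, this does not give completeness. We shall instead trap a harmonic
function between a subsolution and a supersolution, and apply the gradient
estimate of Cheng and Yau \cite{CY} to it. The idea of deducing completeness from
a gradient estimate for approximating metrics goes back to Mok and Yau \cite{MY}.

\begin{prop}\label{balls}
Let $q$ be a smooth invariant function on $M$ with $\omega_B+\ddb q\ge0$. Suppose
that $q-q_j\to-\infty$ at infinity for each large $j$. Then $q-h$ is bounded above
on every metric ball of $(M,\omega)$.
\end{prop}

\noindent{\bf Proof.} Fix $x_0\in B$ and $R>0$. Since $\mu_j(x_0)=m$, (\ref{BE})
gives a number $s$, independent of $j$, such that $\mu_j\le s$ on the
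$\omega_j$-ball of radius $R$ about $x_0$. On $Y\times\R$, with last coordinate
$z$, put $\hat L=L+\partial_z^2$. Let $\Omega=\{\mu_j+z^2<s'\}$, where
$s'\in(s+1,s+2)$ is a regular value.

On $M$ we have
$$Lh_j\le n+\mu_j,\qquad L(q-h_j)\ge-n-\mu_j.$$
Also $q\le C(1+\lambda)$ by (A4), and $h_j\ge\kappa\lambda-C$. So there are
positive constants $b_1,b_2,b_3$, independent of $j$, such that
$$v_-=q-h_j+b_1z^2,\qquad v_+=b_2(h_j-b_1z^2)+b_3$$
satisfy $\hat Lv_-\ge0\ge\hat Lv_+$ and $v_+\ge\max(1,v_-)$ on
$\overline\Omega\cap(M\times\R)$. Towards $Y\setminus M$ we have $v_-\to-\infty$
and $v_+\to+\infty$. Let $v$ solve $\hat Lv=0$ on $\Omega$ with the continuous
boundary values $\max(1,v_-)$. The maximum principle gives
$\max(1,v_-)\le v\le v_+$. In particular $v(x_0,0)\le C$.

Write $\|df\|^2=|\partial f|^2+f_z^2$, and put $f=\log v$ and $\Gamma=\|df\|^2$.
Then $\hat Lf=-\Gamma$ and $|Xf|^2\le C\Gamma$ on $\Omega$. Bochner's formula and
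(\ref{BE}) give
$$\hat L\Gamma\ge\frac{(\Gamma+Xf)^2}{n+1}-2\la df,d\Gamma\ra-\Gamma
\ge c\Gamma^2-2\la df,d\Gamma\ra-C\Gamma .$$
By (\ref{BE}) again, $\beta=s+1-\mu_j-z^2$ satisfies $\|d\beta\|\le C$ and
$\hat L\beta\ge-C$ on $\Omega$. At a positive maximum of $\beta^2\Gamma$ on the
compact set $\{\beta\ge0\}\subset\Omega$ we have $d\Gamma=-2\Gamma\,d\beta/\beta$.
Hence at that point
$$0\ge c\beta^2\Gamma^2-C\beta\Gamma^{3/2}-C\Gamma .$$
Thus $\beta^2\Gamma\le C$, and so $\Gamma\le C$ on $\{\mu_j\le s\}\times\{0\}$.
It follows that $q-h_j\le v(\cdot,0)\le C$ on the $\omega_j$-ball of radius $R$.

A path in $M$ of $\omega$-length less than $R$ has $\omega_j$-length less than
$R$ for large $j$ in our subsequence. So the bound passes to the limit. \qed

\section{\bf Bundles with Nef Dual}

Suppose now that $E^*$ is nef, i.e., that $\OO_{\PP(E)}(1)$ is nef. Let $\rho$
be any gauge of finite volume. We take $Y=\overline M$, and we let $T$ be the
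closure of the flow of $JX$. Say that a function $q$ has {\em degree} $k$ if
$q-k\lambda\in C^\infty(\overline M)$. The divisor $D$ is nef and relatively ample
over $B$. Consequently:
\begin{equation}\label{nef}
\begin{gathered}
\text{for all $k,\varepsilon>0$ there is an invariant $q$ of degree $k$}\\
\text{such that $\varepsilon\omega_B+\ddb q$ is K\"ahler on $\overline M$.}
\end{gathered}
\end{equation}
Fix an integer $d\ge2/a_-$ and let $\varepsilon_j=(da_+j^2)^{-1}$.

\begin{lemma}\label{smoothing}
There are functions $\rho_j\downarrow\rho$, smooth and positive off $B$, with
$\rho_j\circ\gamma_\zeta=e^{{\rm Re}\,\zeta}\rho_j$ and
$\ddb\log\rho_j\ge-\varepsilon_j\omega_B$.
\end{lemma}

\noindent{\bf Proof.} The psh function $u=2\max(\log\rho,0)$ is at most
$d\lambda+C$. So if $q$ is as in (\ref{nef}) with $k=d$, then $u-q$ extends to
$\overline M$ as a function which is psh relative to the K\"ahler form
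$\varepsilon\omega_B+\ddb q$. On a compact K\"ahler manifold, such a function is
a decreasing limit of smooth K\"ahler potentials \cite{BK}. Add small positive
constants, choose a diagonal sequence by Dini's argument, and average over $T$.
This gives invariant functions $u_j\downarrow u$ of degree $d$ with
$\varepsilon_j\omega_B+\ddb u_j>0$.

For $x\notin B$ define
$$\log\rho_j(x)=\min_{\tau\in\R}\big(u_j(\gamma_\tau x)-\tau\big),$$
and put $\rho_j=0$ on $B$. The expression in brackets has positive second
derivative in $\tau$ and tends to $+\infty$ at both ends. So $\rho_j$ is smooth
off $B$. It is homogeneous by construction, and Kiselman's principle gives the
Hessian bound. Finally $\log\rho_j$ decreases to
$\inf_\tau(u\circ\gamma_\tau-\tau)=\log\rho$. \qed

\medskip
Let $\rmax$ be the regularised maximum \cite[I.5.18]{De}. It is smooth, convex
and nondecreasing, has bounded second derivatives, and commutes with adding a
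common constant to its entries. It lies between $\max$ and $\max+1$, and it
ignores any entry which is less than another by at least $2$. Writing $x_k$ for
the component of $x$ in $E_k$, define off $B$
$$\log\sigma_j=\rmax\big(\log\rho_j(x),\ da_1\log\rho_j(x_1)-b_j,\ \dots,\
da_l\log\rho_j(x_l)-b_j\big),$$
and put $\sigma_j=0$ on $B$. The $X$-derivatives of the entries are the constants
$1,da_1,\dots,da_l$, so (A1) holds.

For all $b_j\ge0$ we have $\log(1+\sigma_j)\le d\lambda+C_j$. We can therefore
choose $R_j\ge j$, independently of $b_j$, so that $F_j\le S$ for $|x|\ge R_j$.
We then take $b_j$ so large that $\sigma_j\le\rho_j+1$ for $|x|\le R_j$. This is
(A2).

Each $\rho_j(x_k)^{a_k}$ is homogeneous of degree two under scalars, and near
$D$ the first entry is ignored. Hence $\log\sigma_j-d\lambda$ and $1/\sigma_j$
are smooth near $D$, and $F_j$ has degree $jd$. Let $q_j$ be given by (\ref{nef})
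with $k=jd-r-1$ and $\varepsilon=1$. Then (A3) and (A4) hold, and Lemma
\ref{limit} produces a soliton.

To see that it is complete, consider a metric ball, and let $\mu\le s$ on it.
Since $\mu$ increases along orbits, every point $\gamma_\tau\xi$ of the ball with
$\xi\in\Sigma$ and $\tau\ge0$ satisfies $h(\gamma_\tau\xi)\le s\tau+C$. Apply
Proposition \ref{balls} to a function $q$ of degree $(s+1)/a_-$ given by
(\ref{nef}). By (\ref{polar}),
$$\tau-C\le(q-h)(\gamma_\tau\xi)\le C.$$
So every ball is relatively compact, and $\omega$ is complete. By Lemmas
\ref{cone} and \ref{limit} its cone potential is $\rho$. Together with
Propositions \ref{compare} and \ref{necessary}, this proves

\begin{thm}\label{nefthm}
Let $E$ be a holomorphic vector bundle over a compact connected complex manifold
$B$, with $E^*$ nef, and let $X$ be a dilation field on its total space $M$.
\begin{enumerate}
\item[$($i$)$] $M$ carries a complete expanding gradient K\"ahler-Ricci soliton
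with field $X$ if and only if $K_B\otimes\det E^*$ is ample and there is a gauge
of finite volume.
\item[$($ii$)$] If $K_B\otimes\det E^*$ is ample, the cone potential is a
bijection from the set of these solitons onto the set of gauges of finite volume.
\end{enumerate}
The necessity in $($i$)$ and the injectivity in $($ii$)$ hold for every
$E$. \qed
\end{thm}

None of these solitons is Einstein, since $\Delta\mu=m>0$ along $B$.

\begin{rmk}
The expanding solitons of \cite{DW} on $L^{\oplus r}$ correspond to $l=1$ and
$\rho=c|x|^{2/a_1}$, for the Hermitian metric determined by the Einstein metrics
on the base. The asymptotically conical solitons of \cite{CD} and \cite{CDS} on
$M$ with field $X$ correspond to gauges which are smooth and strictly psh off
$B$. Those papers also treat resolutions of cones which are not vector bundles.
\end{rmk}

\begin{example}
Let $B$ be a point, $l=1$ and $a_1=a$. Then $\rho^{a/2}$ is the Minkowski
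functional of the balanced pseudoconvex domain $\{\rho<1\}\subset\C^n$, and every
such domain arises in this way. So the complete solitons with field $X$
correspond to the balanced pseudoconvex domains of finite Lebesgue measure.

On $\C^2$ we have $m=2a$, and
$$\rho=|z_1z_2(z_1+z_2)|^{2/(3a)}$$
has finite volume, because $|z|^{-4/3}$ is locally integrable on $\C$. We obtain
a complete soliton on $\C^2$ whose flow emerges from a form of rank one. Its
potential is not proper, by Proposition \ref{necessary}. On the other hand
$|z_1z_2|^{1/a}$ has infinite volume, so it is not the cone potential of a
complete soliton with field $X$.
\end{example}

\begin{example}\label{atiyah}
The criterion in Theorem \ref{nefthm}(i) is not numerical. Let
$0\to\OO\to V\to\OO\to0$ be the non-split extension over an elliptic curve. By
\cite[Example 1.7]{DPS}, the only closed positive current in the nef class
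$c_1(\OO_{\PP(V)}(1))$ is integration over the curve $\PP(\OO)$. Let $E$ be the
pull-back of $V$ to a branched cover $B$ of genus at least two. Then $E^*$ is
nef and $K_B\otimes\det E^*=K_B$ is ample.

Take $l=1$ and $a_1=a$. A nonzero gauge defines a closed positive current in
$c_1(\OO_{\PP(E)}(1))$. Pushing it forward to $\PP(V)$, we see that it is
supported on $\PP(\OO)$. Hence $\rho^a=c|f|^2$, where $f:E\to\C$ is the quotient
map, and this has infinite volume. So $E$ carries no complete soliton with field
$X$. The trivial bundle of rank two over $B$, to which $E$ degenerates, does
carry one.
\end{example}

\section{\bf Sums of Line Bundles}

Now let $E=L_1\oplus\cdots\oplus L_r$, and let $X$ have weights
$a=(a_1,\dots,a_r)$. In addition to our standing assumption, suppose that
$\det E^*$ is ample. Nothing is assumed about the individual $L_i$. The case $r=1$
is covered by Theorem \ref{nefthm}, so let $r\ge2$ and $T=(S^1)^r$. We shall
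choose $\rho$ so that the moment image of the soliton lies in a narrow cone about
$\one=(1,\dots,1)$.

Put $y_i=\log|x_i|^2$, and let $\theta_i=\ddb y_i$ be the curvature form of
$L_i^*$. For $p\in\R^r$ write $\theta(p)=\sum p_i\theta_i$. We choose the metrics
so that $\theta(\one)>0$. Then $\theta_i\ge-C_0\theta(\one)$ for some $C_0>0$.
Let $e_i$ be the standard basis of $\R^r$. For a large integer $k$ put
$$\alpha_i=k\one+e_i,\quad\beta_i=2k\one+e_i,\quad
f=\sum_ie^{\la\alpha_i,y\ra},\quad
\rho=\sum_ie^{\la\beta_i,y\ra/\la\beta_i,a\ra}.$$
The forms $\theta(\alpha_i)$ and $\theta(\beta_i)$ are positive, so $\log f$ and
$\log\rho$ are psh, and $\rho$ is a gauge. On a fibre, $dV$ pushes forward to a
multiple of $e^{\la\one,y\ra}dy$. Since $\one$ is a positive combination of the
$\beta_i$, the integral $\int e^{\la\one,y\ra-\rho}dy$ is a multiple of a product
of convergent Gamma integrals. Thus $\rho$ has finite volume.

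Suppose that $p\ge0$ and $p+\one=\sum c_i\alpha_i$ with $c_i\ge0$. Then
$\sum c_i\ge r/(rk+1)$, and so for large $k$
\begin{equation}\label{positive}
\omega_B+\theta(p)\ge\omega_B+\Big((k-C_0)\sum c_i-1\Big)\theta(\one)
\ge\omega_B-\frac{C_0r+1}{rk+1}\,\theta(\one)>0 .
\end{equation}

\medskip
\noindent{\bf\em The compactification}

\medskip
For integers $n_i\ge6$ let $v_i=n_i\big((rk+1)e_i-k\one\big)$, and let
$v_0=-\one$. Then $\la\alpha_l,v_i\ra=n_i(rk+1)\delta_{il}$ and
$\la\one,v_i\ra=n_i$ for $i\ge1$. Let $Q$ be the simplex with vertices
$0,\alpha_1,\dots,\alpha_r$, and define
$$\Pi_N=\Big\{p:\ \la p+\one,w\ra\ge1+N\min_Q\la\cdot,w\ra\ \text{ for }
w=e_1,\dots,e_r,v_0,\dots,v_r\Big\}.$$
The minimum is zero except for $w=v_0$. If $r+1$ of the other $2r$ hyperplanes
have a common point, then the numbers $1/n_i$ satisfy a nontrivial affine
relation. We choose the $n_i$ to avoid these finitely many relations. For large
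$N$ the polytope $\Pi_N$ is then simple, and its normal fan is independent of $N$.
The facet with normal $v_0$ meets only those with normals $v_1,\dots,v_r$. The
origin is a vertex, with normals $e_1,\dots,e_r$.

We recall the standard description of the toric orbifold $Z$ defined by this fan
and these integral normals \cite{LT}, \cite{Ab}. A vertex $p_*$ with normals
$w_1,\dots,w_r$ gives an orbifold chart with coordinates $z_l$, in which
$y=\sum w_l\log|z_l|^2$. The chart at the origin is $\C^r$. There is a convex
function
$$q_N(y)=\max_{p\in\Pi_N}\la p,y\ra+O(1),$$
with gradient in $\Pi_N$, such that $q_N-\la p_*,y\ra$ is smooth and strictly psh
in the chart at $p_*$.

Let $Y\to B$ be the associated bundle with fibre $Z$. It contains $M$ as the
complement of a divisor, and we regard $q_N$ as a function on $M$. The Chern
connections split $\omega_B+\ddb q_N$ into the K\"ahler form of the fibre and
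the horizontal form $\omega_B+\theta(\nabla q_N)$. By (\ref{positive}) it is
K\"ahler on $Y$.

Define $\log\sigma_j=\rmax(\log\rho,\ \log f-b_j)$ where all $x_i\neq0$, and
$\sigma_j=0$ elsewhere. For large $k$ we have $1\le X\log f\le C$ and
$XX\log f\le C$, so (A1) holds. We obtain (A2) as in \S4, by choosing first $R_j$
and then $b_j$. Here the $\rho_j$ may be any smooth homogeneous functions
decreasing to the continuous function $\rho$.

For large $k$, each exponent in $\rho$ is a combination of the
$\la\alpha_l,y\ra$ with positive coefficients of sum less than one. So for
$c>0$ the set $\{\rho\ge c,\ \rho\ge cf\}$ is compact. Hence outside a compact
set we have $F_j=\vartheta(P_j(e^{-b_j}f))$. In a chart which does not involve
$v_0$, every $e^{\la\alpha_l,y\ra}$ is smooth. In the chart with normals $v_0$
and $v_l$, $l\ne i$, the functions $e^{-\la\alpha_i,y\ra}$ and
$e^{\la\alpha_l-\alpha_i,y\ra}$ are smooth. It follows that, up to smooth
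positive factors, $e^{q_j}$, $e^{F_j}$ and the density of $dV$ in any chart are
$$\prod|z_l|^{2\la p_*,w_l\ra},\qquad\prod|z_l|^{2j\min_Q\la\cdot,w_l\ra},\qquad
\prod|z_l|^{2\la\one,w_l\ra-2}.$$
The definition of $\Pi_j$ now gives (A3).

For small $\kappa$ and large $A$, the polytope $\Pi_j$ contains
$2\kappa\,{\rm conv}(0,e_1,\dots,e_r)+(j-A)Q$. This gives the bounds for $q_j$ in
(A4). For the remaining condition, note that $\la p_*,w_l\ra$ is negative when
$\{z_l=0\}$ lies in $Y\setminus M$, and is zero otherwise. As
$q_N\le C(1+\lambda)$ for a fixed $N$, the coordinates of the first kind satisfy
$|z_l|^{-1}\le Ce^{C\lambda}$ locally on $Y$. The fibre coordinates of $E$ are
Laurent monomials in which only these $z_l$ have negative exponents. Hence
$\eta_\kappa\le Ce^{C\lambda}\omega_Y$. So we have an approximating system, and
Lemma \ref{limit} gives a $T$-invariant soliton.

\medskip
\noindent{\bf\em Completeness}

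\medskip
We first claim that, where all $x_i\ne0$,
\begin{equation}\label{cusp}
h+\la\one,y\ra\le C(1+\rho).
\end{equation}
Use finitely many charts on $B$ together with the logarithms of the fibre
coordinates. In these coordinates $\varphi$ is represented by
$h+\la\one,y\ra+O(1)$. Each point is the centre of a coordinate ball $U$ of fixed
radius, on which $\rho$ varies by a bounded factor. Let $\psi$ be the weight of
the complex hyperbolic metric on $U$, so that $(\ddb\psi)^n=e^\psi$ and
$\psi\to\infty$ at $\partial U$. For $\varepsilon>0$ the function
$\varphi_t-t\psi-\varepsilon t$ has no maximum on $U\times(0,1]$. For at a
maximum we would have $\omega_t\le t\,\ddb\psi$ and
$\dot\varphi_t\ge\psi+\varepsilon$, contrary to (\ref{flow}). By Lemma
\ref{limit}, therefore, $\varphi\le\psi+\sup_U\rho$. Evaluating at the centre
gives (\ref{cusp}).

On each fibre $h$ is a convex function of $y$. Its gradient $p$ is nonnegative,
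and $\mu=m+\la a,p\ra$. If $\la\beta_i,w\ra\ge0$ for all $i$, then $\rho$ is
bounded along the ray $y-tw$, $t\ge0$. So $\la p+\one,w\ra\ge0$ by (\ref{cusp})
and convexity. Thus $p+\one$ lies in the cone spanned by the $\beta_i$. On
$\{\mu\le s\}$ the gradient therefore lies in the compact set
$$K_s=\{p\ge0:\ p+\one\in{\rm cone}(\beta_1,\dots,\beta_r),\ \la a,p\ra\le s\},$$
and convexity gives $h\le C+\max_{p\in K_s}\la p,y\ra$ there.

For $i\ge1$ we have $\la\beta_l,v_i\ra\ge n_ik$. So on $K_s$,
$$\la p+\one,v_i\ra\ge\frac{n_irk}{2rk+1}\ge2 .$$
Hence for large $N$ and small $\varepsilon>0$, the polytope
$(1-\varepsilon)\Pi_N$ contains $K_s$ and each $K_s+\varepsilon e_l$. Put
$q=(1-\varepsilon)q_N$. Then $q-h\ge\varepsilon\lambda-C$ on $\{\mu<s\}$. Since
$\Pi_N\subset\Pi_j$ for $j\ge N$, the function $q$ satisfies the hypotheses of
Proposition \ref{balls}. As $\mu$ is bounded on each metric ball, so is
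$\lambda$. The metric is thus complete, and we have proved

\begin{thm}\label{splitthm}
Let $E=L_1\oplus\cdots\oplus L_r$ be a sum of holomorphic line bundles over a
compact connected complex manifold $B$. Assume that $-K_B$ is nef or that
$\det E^*$ is ample. Then the total space of $E$ carries a complete expanding
K\"ahler-Ricci soliton if and only if $K_B\otimes\det E^*$ is ample. In that case,
for any $a_1,\dots,a_r>0$, it carries a complete non-Einstein gradient one whose
field is the dilation field with these weights. \qed
\end{thm}

Here we have used that $\det E^*$ is ample whenever $-K_B$ is nef and
$K_B\otimes\det E^*$ is ample.

\begin{rmk}
The case in which all $L_i$ are the same negative line bundle is due to
\cite{DW} for products of Fano K\"ahler-Einstein manifolds, and to
\cite[Corollary B]{CD} for a general base. When all $L_i$ are negative, the
existence of a soliton follows from \cite[Theorem A]{CD}. In every other case $M$
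is not a resolution of a K\"ahler cone. An example is $\OO(1)\oplus\OO(-4)$ over
$\C\PP^1$. By Proposition \ref{necessary}, none of the solitons constructed in
this section for $r\ge2$ has proper potential.
\end{rmk}

We finish by showing that Theorem \ref{nefthm}(ii) fails without nefness, even
on a bundle to which Theorem \ref{splitthm} applies.

\begin{example}\label{flip}
Let $M'=\OO_{\C\PP^3}(-5)$, which resolves $\C^4/\Z_5$. Let $X$ have weights
$(1,1,6,6)$ on $(z_0,\dots,z_3)$. The equation
$$\rho^{-1}(|z_0|^2+|z_1|^2)+\rho^{-6}(|z_2|^2+|z_3|^2)=1$$
defines a K\"ahler cone metric $\ddb\rho$ with $X\rho=\rho$. The resolution is
equivariant and simply connected, and $K_{M'}$ is ample on the exceptional
divisor. In this situation \cite[Theorem A]{CD} provides a complete gradient
soliton $\varphi'$ on $M'$ with field $X$, asymptotic to the cone. Its cone
potential is $\rho$, because a homogeneous $JX$-invariant pluriharmonic function
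vanishes.

Let $W\subset M'$ be the part lying over the line $z_0=z_1=0$. It has
codimension two. Its complement $M$ is the total space of
$$E=\OO(1)\oplus\OO(1)\oplus\OO(-5)\longrightarrow\C\PP^1,$$
with fibre coordinates $z_2/z_0$, $z_3/z_0$, $z_0^5$. On $M$, the field $X$ is a
dilation field with all weights equal to $5$. We may take
$dV=c(|z_0|^2+|z_1|^2)|dz_0\wedge\dots\wedge dz_3|^2$, which is smooth on $M'$
and vanishes on $W$. As $\rho$ is proper on $M'$, its restriction to $M$ is a
gauge of finite volume.

Suppose that $\varphi=\log dV+h$ were a complete soliton on $M$ with field $X$
and cone potential $\rho$. Choose $c$ so that $h\ge0$. Proposition \ref{compare}
gives $\varphi\ge\varphi'$. We shall prove the reverse inequality. This is a
contradiction, since $\omega'$ is incomplete on $M$.

Fix $b>0$ and let $\psi=\gamma_b^*\varphi'$, whose cone potential is $e^b\rho$.
Because $W$ has codimension two, the psh weights $\varphi_t$, $t\le1$, extend to
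$M'$ and are locally uniformly bounded above. They converge to $\rho$ off $W$.
By Hartogs' lemma, $\varphi_t<\psi_t$ on $\{\rho=1\}$ for all small $t$. That is,
$\varphi<\psi$ outside a compact set $K\subset M'$.

For small $\varepsilon>0$ consider
$$u=\varphi-\varepsilon h-\psi=(1-\varepsilon)\varphi+\varepsilon\log dV-\psi.$$
It is negative outside $K$ and tends to $-\infty$ at $W$. If it is positive
somewhere, it has a maximum in $K\cap M$. At that point
$(1-\varepsilon)\omega\le\ddb\psi$ and
$(1-\varepsilon)\mu+\varepsilon m=X\psi\le C$. So (\ref{MA}) gives
$$u\le\varphi-\psi\le\varepsilon(\mu-m)-n\log(1-\varepsilon)\le C\varepsilon$$
at the maximum. Letting $\varepsilon\to0$ and then $b\to0$, we obtain
$\varphi\le\varphi'$, as required.
\end{example}

\end{document}
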